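# A short proof of Perelman's estimates for the Sasaki–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the transverse scalar curvature, the $C^1$ norm of the Ricci potential and the diameter stay bounded along the Sasaki–Ricci flow with positive basic first Chern class. The main step is an elementary oscillation lemma, applied first to the logarithm of the Ricci potential and then to the distance from a closed Reeb orbit. The proof uses no noncollapsing theorem, annuli, heat kernel bounds or approximation by quasi-regular structures. It also proves Perelman's original theorem on Fano manifolds.

## 1. Introduction

Let $(M^{2n+1},\xi,\eta_0,\Phi_0,g_0)$, $n\ge1$, be a compact connected Sasakian manifold whose basic first Chern class is a positive multiple of $[d\eta_0]_B$. After a $D$-homothety, the transverse Kähler form and the transverse Ricci form have the same basic class. Smoczyk, Wang and Zhang [SWZ] proved that the Sasaki–Ricci flow
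$$\partial_t g^T=g^T-\mathrm{Ric}^T$$
then has a solution for all $t\ge0$. It consists of Sasakian metrics $g(t)=g^T(t)+\eta_t\otimes\eta_t$ with a fixed Reeb field $\xi$ and a fixed transverse holomorphic structure.

A function is *basic* if it is constant along Reeb orbits. A *Ricci potential* is a basic function $u$ with $u_{i\bar j}=g^T_{i\bar j}-R^T_{i\bar j}$. Let $\hat u$ be the Ricci potential with $\int_M e^{-\hat u}dV=1$.

**Theorem** (He [He, Theorem 7.1]). *There is a constant $C$, depending only on the initial structure, such that for all $t\geq 0$*
$$|R^T|+|\hat u|+|\nabla \hat u|+\operatorname{diam}(M,g(t))\le C.$$

The structure may be irregular, and the diameter is the full Riemannian diameter.

### Previous proofs

For the Kähler–Ricci flow on a Fano manifold, the theorem is due to Perelman. His proof was written up by Šešum and Tian [ST] and made quantitative by Jiang [J]. It first bounds $\hat u$ from below and proves that $|\nabla\hat u|^2$ and $R$ are at most $C(\hat u+C)$. It then uses noncollapsing to select annuli of small volume with a doubling property and good boundary spheres. If the diameter is large, cutoff functions on these annuli contradict the monotonicity of the entropy.

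He [He] carried out this argument for quasi-regular Sasakian structures. He reached irregular structures by approximation and a stability result for the flow. Independently, Collins [C1] proved the estimates, with the transverse diameter, by studying tubes around the closures of Reeb orbits.

Jian, Song and Tian [JST] found a proof in the Kähler case that avoids annuli. They bound the potential by a space-time Harnack inequality. Its proof uses Perelman's reduced distance together with Bamler's $H_n$-centers, heat kernel bounds and volume estimates. The diameter bound then follows from noncollapsing. Recently Jian and Song [JS] extended the scalar curvature bound to all finite-time singularities of the Kähler–Ricci flow, using Bamler's compactness and structure theory.

### What is new

The new step is Lemma 3 and its use. The lemma says that at each time, every basic Lipschitz function $h$ with
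$$|\nabla h|^2+|\langle\nabla h,\nabla u\rangle|\le1$$
has oscillation bounded by a uniform constant. Its proof takes a few lines and needs no upper curvature bound.

Perelman's gradient estimate says that a fixed multiple of $\log(u+B)$ satisfies this hypothesis, for a suitable constant $B$. This bounds $u$, and hence $|\nabla u|$. A fixed multiple of the distance from a Reeb orbit then satisfies the hypothesis too, which bounds the diameter.

This one lemma replaces the noncollapsing theorem and the annulus argument of [ST, He, C1], and the heat kernel theory used in [JST]. The estimate $R\le C(u+C)$ is no longer needed. Since we never measure a ball or a tube, irregular structures need no separate treatment.

The other two lemmas are essentially known, and we prove them in full. Apart from existence of the flow, Sections 2–6 use only elementary Sasakian geometry, linear parabolic equations, the maximum principle, Bochner's formula and the Sobolev inequality of the single metric $g_0$. For completeness, Section 7 deduces He's application to nonnegative transverse bisectional curvature.

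## 2. Notation and two identities

We use the standard local description of a Sasakian manifold [BG]. In foliated coordinates $(x,z_1,\dots,z_n)$ with $\xi=\partial_x$, the transverse metric is a Kähler metric $g_{i\bar j}(z,t)$. The volume form is a constant multiple of $\det(g_{i\bar j})\,dx\,dz\,d\bar z$.

Let $\Delta$ be one half of the Laplacian of $g(t)$, and let $\langle\nabla\psi,\nabla\chi\rangle$ be one half of the Riemannian inner product of gradients. For basic functions,
$$\Delta\psi=g^{i\bar j}\psi_{i\bar j},\qquad |\nabla\psi|^2=g^{i\bar j}\psi_i\psi_{\bar j}.$$
Subscripts denote transverse covariant derivatives. Thus local computations with basic functions are Kähler computations, while the maximum principle and integration by parts take place on the closed manifold $M$. All integrals without an indicated measure are over $M$ with respect to $dV_{g(t)}$.

Put $\Box=\partial_t-\Delta$. For any Ricci potential $u$,
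$$\partial_tg_{i\bar j}=u_{i\bar j},\qquad R^T=g^{i\bar j}R_{i\bar j}=n-\Delta u,\qquad \partial_t\,dV=\Delta u\,dV.$$
In particular, the volume $V$ is constant.

Every smooth time-dependent basic function $\psi$ satisfies
$$\Box\Delta\psi=\Delta\Box\psi-\langle u_{i\bar j},\psi_{i\bar j}\rangle,\tag{1}$$
$$\Box|\nabla\psi|^2=2\langle\nabla\psi,\nabla\Box\psi\rangle-|\nabla\psi|^2-|\psi_{i\bar j}|^2-|\psi_{ij}|^2.\tag{2}$$
Both follow by differentiating $g^{i\bar j}$ in time. For (2) one also uses Bochner's formula
$$\Delta|\nabla\psi|^2=|\psi_{i\bar j}|^2+|\psi_{ij}|^2+2\langle\nabla\psi,\nabla\Delta\psi\rangle+R_{i\bar j}\psi_{\bar i}\psi_j.\tag{3}$$

The flow of [SWZ] has the form $g_{i\bar j}(t)=g_{i\bar j}(0)+\phi_{i\bar j}$, where $\phi$ is basic and
$$\dot\phi=\log\frac{\det g_{i\bar j}(t)}{\det g_{i\bar j}(0)}+\phi-F$$
with $F$ independent of time. Differentiating in $t$ shows that, for any constant $c$,
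$$u=\dot\phi-ce^t\quad\text{is a Ricci potential with}\quad\Box u=u.$$
From now on $u$ has this form. By (1) and (2),
$$\Box\Delta u=\Delta u-|u_{i\bar j}|^2,\qquad \Box|\nabla u|^2=|\nabla u|^2-|u_{i\bar j}|^2-|u_{ij}|^2.\tag{4}$$

## 3. The gradient estimate

The gradient estimate below is Perelman's [ST]. The idea of normalizing $u$ through its minimum, using only the lower bound on scalar curvature, comes from [JST]. Set
$$K=\max\{n,\max_M\Delta u(0)\},\qquad B=K+1,\qquad L=1+\max\{2B,\max_M|\nabla u(0)|^2\}.$$
These constants do not depend on $c$.

**Lemma 1.** *We have $\Delta u\le K$. Moreover, $c$ can be chosen so that $v=u+B$ satisfies, at all times,*
$$1\le\min_M v\le B,\qquad |\nabla v|^2\le Lv.$$

*Proof.* By (4), $\Box\Delta u\le\Delta u-(\Delta u)^2/n$. The maximum principle gives $\Delta u\le K$.

The function $y=e^{-t}\dot\phi$ satisfies $\partial_ty=\Delta y\le Ke^{-t}$. Put $a(t)=\min_My(\cdot,t)$. The equation shows that $a(t)$ is nondecreasing, and the inequality shows that $a(t)+Ke^{-t}$ is nonincreasing. Let $c$ be their common limit. Then $-Ke^{-t}\le a(t)-c\le0$. Since $u=e^t(y-c)$, this says that $1\le\min_M v\le B$.

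The function $P=|\nabla v|^2-Lv$ is negative at $t=0$. By (4),
$$\Box P=P+LB-|u_{i\bar j}|^2-|u_{ij}|^2.$$
Suppose that $P$ reaches zero for the first time at some point. At that point $\Box P\ge0$, $\nabla P=0$ and $|\nabla v|^2=Lv>0$. Hence
$$L|\nabla v|=\big|\nabla|\nabla v|^2\big|\le\big(|u_{i\bar j}|+|u_{ij}|\big)|\nabla v|,$$
so $|u_{i\bar j}|^2+|u_{ij}|^2\ge L^2/2$. This gives $\Box P\le LB-L^2/2<0$, a contradiction. ∎

We fix this value of $c$.

## 4. The logarithmic Sobolev inequality

The next lemma is Perelman's entropy monotonicity [P], written as a logarithmic Sobolev inequality as in [Y, Z]. Sasakian versions appear in [He, C1, C2].

Put $m=n+\frac12$. At a given time, for a basic Lipschitz function $f$ with $\int e^{-f}=1$, define
$$N=-\int fe^{-f},\qquad E=\int\big(|\nabla f|^2-\langle\nabla f,\nabla u\rangle\big)e^{-f}.$$
Up to the additive constant $n$, the quantity $E$ is Perelman's energy with its scalar curvature term integrated by parts.

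**Lemma 2.** *There is a constant $A$ such that, at every time, for every such $f$ and every $\tau\in(0,1]$,*
$$N\le\tau E-m\log\tau+A.\tag{5}$$

*Proof.* We may assume that $f$ is smooth. Indeed, the heat semigroup of the metric at the given time commutes with the isometric Reeb flow. It therefore gives smooth basic approximations to $f$, converging uniformly and in $W^{1,2}$, which we normalize by adding constants.

*Time zero.* Let $w=e^{-f/2}$, and let $q=2m/(m-1)$ be the Sobolev exponent of $M$. Put
$$I=\int|\nabla f|^2e^{-f}=E+\int(\Delta u)e^{-f}\le E+K.$$
Jensen's inequality and the Sobolev inequality of $g_0$ give
$$N=(m-1)\int w^2\log w^{q-2}\le m\log\|w\|_q^2\le m\log(1+I)+C.$$
Now use $\log x\le x$ with $x=\tau(1+I)/m$. This proves (5) at time zero, with some constant $A_0$.

*Time $t_*>0$.* Solve the linear equation
$$\partial_t\rho=-\Delta\rho-(\Delta u)\rho$$
backwards on $[0,t_*]$, with $\rho(t_*)=e^{-f}$. The solution is positive by the maximum principle. It is basic by uniqueness, since the equation is invariant under the Reeb flow. Extend $f$ to $[0,t_*]$ by $\rho=e^{-f}$. For every smooth $\psi$, integration by parts gives
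$$\frac d{dt}\int\psi\rho=\int(\Box\psi)\rho,\qquad\int\big(\Delta\psi-\langle\nabla f,\nabla\psi\rangle\big)\rho=0.\tag{6}$$
In particular, $\int\rho=1$ at all times.

The equation for $\rho$ says that
$$S:=-\Box f=2\Delta f-|\nabla f|^2-\Delta u.$$
By (6),
$$N'=\int S\rho=\int\big(|\nabla f|^2-\Delta u\big)\rho=\int\Delta(f-u)\,\rho=E.$$
By (1), (2) and (4),
$$\Box S=-2\big(\Delta S-\langle\nabla f,\nabla S\rangle\big)+|\nabla f|^2-\Delta u+|(f-u)_{i\bar j}|^2+|f_{ij}|^2.$$
Integrating against $\rho$ and using (6), we obtain
$$E'=E+\int\big(|(f-u)_{i\bar j}|^2+|f_{ij}|^2\big)\rho\ \ge\ E+\frac{E^2}{m}.\tag{7}$$
The last step uses $|\psi_{i\bar j}|^2\ge(\Delta\psi)^2/n$, the Cauchy–Schwarz inequality and $m\ge n$.

Let $\sigma(t)=1-(1-\tau)e^{t-t_*}$. Then $0<\sigma\le1$, $\sigma'=\sigma-1$ and $\sigma(t_*)=\tau$. The quantity $W=\sigma E-N+m(\sigma-\log\sigma)$ satisfies
$$W'\ge\frac{\sigma E^2}m+2(\sigma-1)E+\frac{m(\sigma-1)^2}\sigma=\frac{\big(\sigma E+m(\sigma-1)\big)^2}{m\sigma}\ge0.$$
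Hence $W(t_*)\ge W(0)\ge-A_0$, which gives (5) with $A=A_0+m$. ∎

## 5. The oscillation lemma

**Lemma 3.** *Fix a time $t$. Let $h$ be a basic Lipschitz function with*
$$|\nabla h|^2+|\langle\nabla h,\nabla u\rangle|\le1\quad\text{almost everywhere.}\tag{8}$$
*Then $\max h-\min h\le D:=2Ve^{A+1+2m}$.*

*Proof.* Let $s\in[\min h,\max h]$. Since $M$ is connected, $h$ takes the value $s$. For $p\ge1$ put
$$Z(p)=\int e^{-p|h-s|},\qquad f=p|h-s|+\log Z(p).$$
Then $\int e^{-f}=1$ and $N=pZ'/Z-\log Z$. Also $E\le p^2$ by (8). Lemma 2 with $\tau=p^{-2}$ gives
$$\frac d{dp}\,\frac{\log Z(p)}p=\frac N{p^2}\le\frac{A+1+2m\log p}{p^2}.$$
As $p\to\infty$, we have $Z(p)^{1/p}\to\max e^{-|h-s|}=1$. Integrating over $p\in[1,\infty)$ therefore gives $-\log Z(1)\le A+1+2m$, that is,
$$\int_M e^{-|h-s|}\,dV\ge e^{-(A+1+2m)}.$$
Finally, integrate over $s\in[\min h,\max h]$:
$$(\max h-\min h)\,e^{-(A+1+2m)}\le\int_M\int_{\mathbb R}e^{-|h-s|}\,ds\,dV=2V.\qquad∎$$

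Differentiating $p^{-1}\log Z$ is Herbst's argument. Bakry and Ledoux used it to obtain diameter bounds from entropy–energy inequalities ([BL]; see also [L, §§2.3–2.4]). Test functions built from the potential are also familiar in volume estimates for shrinking solitons [MW]. What matters here is that the curvature enters only through the first-order condition (8), which a multiple of $\log v$ satisfies.

## 6. Proof of the theorem

**The potential and its gradient.** Let $h=(\log v)/(2L)$. By Lemma 1,
$$|\nabla h|^2+|\langle\nabla h,\nabla u\rangle|=\frac{|\nabla v|^2}{4L^2v^2}+\frac{|\nabla v|^2}{2Lv}\le\frac1{4L}+\frac12\le1.$$
Since $\min v\le B$, Lemma 3 gives $v\le Be^{2LD}$. Therefore
$$|\nabla u|^2\le\Lambda:=LBe^{2LD}.$$
At each time $\hat u-v$ is constant, and $\hat u$ takes the value $\log V$ because $\int e^{-\hat u}=1$. Hence $|\hat u-\log V|\le Be^{2LD}$ and $|\nabla\hat u|^2\le\Lambda$.

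**The scalar curvature.** Let $G=2|\nabla u|^2-\Delta u$. By (4),
$$\Box G\le G-(\Delta u)^2/n.$$
If the maximum of $G$ on $M\times[0,t]$ occurs at a positive time, then at that point
$$(\Delta u)^2\le nG\le n(2\Lambda+|\Delta u|).$$
This bounds $|\Delta u|$, and hence $G$, at that point in terms of $n$ and $\Lambda$. So $G\le C$ on $M\times[0,\infty)$, and
$$n-K\le R^T=n-\Delta u\le n+C.$$

**The diameter.** There is a closed Reeb orbit $\mathcal O$. This is well known [By, R], and we recall the argument.

The closure of the Reeb flow in the isometry group of $g_0$ is a torus preserving $\eta_0$. Generators of circle subgroups are dense in its Lie algebra. Choose such a generator $X$ so close to $\xi$ that $\eta_0(X)>0$ everywhere. At a maximum point of $\eta_0(X)$, Cartan's formula gives $\iota_Xd\eta_0=-d(\eta_0(X))=0$. Thus $X=\lambda\xi$ at that point, with $\lambda>0$. Since $[X,\xi]=0$, the same equality holds along the Reeb orbit of the point. That orbit is therefore an orbit of $X$, so it is closed.

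The length $\ell$ of $\mathcal O$ does not depend on $t$, because $\xi$ has unit length for every $g(t)$. The function $r=\operatorname{dist}_{g(t)}(\cdot,\mathcal O)$ satisfies $|\nabla r|\le1$. It is basic, because the Reeb flow acts by isometries preserving $\mathcal O$. Hence $h=r/(1+\sqrt\Lambda)$ satisfies (8), and Lemma 3 gives $r\le(1+\sqrt\Lambda)D$. Therefore
$$\operatorname{diam}(M,g(t))\le2(1+\sqrt\Lambda)D+\ell.$$
This proves the theorem. ∎

**Remark.** The same proof gives Perelman's theorem on a Fano manifold of complex dimension $n$. Delete the word "basic" and let $\mathcal O$ be a point. The Sobolev inequality used in Lemma 2 still holds, since $q$ is then subcritical.

## 7. Application to nonnegative transverse bisectional curvature

A *Sasaki–Ricci soliton* is a Sasakian structure with a Ricci potential satisfying $u_{ij}=0$. In addition to standard elliptic and parabolic estimates, we use two classical results, as [He] does.

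* **(A)** The reaction ODE for the curvature under the Kähler–Ricci flow preserves the closed convex cone of tensors with nonnegative bisectional curvature [Ba, Mo]. By Hamilton's maximum principle [H1], so does the corresponding reaction–diffusion system over a closed manifold.
* **(B)** Consider a family of metrics on a closed manifold with diameter bounded above and volume bounded below. If the curvature and each of its covariant derivatives are uniformly bounded, the family is precompact in $C^\infty$ modulo diffeomorphisms [Ch, H2].

**Corollary** ([He, Theorem 8.5]). *Suppose in addition that $g_0$ has nonnegative transverse holomorphic bisectional curvature. Then the curvature of $g(t)$ is uniformly bounded. Every sequence $t_k\to\infty$ has a subsequence along which the Sasakian structures converge smoothly, modulo diffeomorphisms, to a Sasaki–Ricci soliton.*

*Proof. Compactness.* The tensor $\mathrm{Rm}^T$ is parallel along $\xi$ for the transverse connection, and the Reeb orbits are geodesics. Its connection Laplacian on $M$ therefore equals its transverse Laplacian. So it solves the Kähler curvature evolution system over the closed manifold $M$. By (A), the bisectional curvature stays nonnegative, and the theorem gives $|\mathrm{Rm}^T|\le c_nR^T\le C$.

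Let $Q_k=|(\nabla^T)^k\mathrm{Rm}^T|^2$. If $Q_0,\dots,Q_{k-1}$ are bounded, the usual local computation gives
$$\Box Q_j\le-Q_{j+1}+C_k(1+Q_j)\qquad(0\le j\le k).$$
The maximum principle applied to $Q_k+(C_k+1)Q_{k-1}$ then bounds $Q_k$. By induction, every $Q_k$ is bounded.

The tensors $\mathrm{Rm}-\mathrm{Rm}^T$, $\nabla\xi$ and $\nabla\Phi$ are universal expressions in $g,\xi,\eta,\Phi$. Hence $\mathrm{Rm}$, $\xi$ and $\Phi$ are bounded together with all their covariant derivatives. By the diameter bound and (B), the Sasakian structures form a precompact family, and all limits are Sasakian.

In particular, the Poincaré inequality and elliptic estimates hold with uniform constants. Since $u$ is bounded and $\Delta u=n-R^T$, the function $u$ is bounded in every $C^k(g(t))$. The same follows for $\partial_tu$ and $\partial_tg$.

*The limits are solitons.* It suffices to show that $Y(t)=\int|u_{ij}|^2$ tends to zero. Fix $t_*>2$, and let $\rho=e^{-f}$ be the solution in the proof of Lemma 2 with $\rho(t_*)=1/V$. Using (7), $N'=E$, and (5) with $\tau=1$, we get
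$$\int_0^{t_*}\!\!\int\big(|(f-u)_{i\bar j}|^2+|f_{ij}|^2\big)\rho\,dV\,dt=(E-N)\Big|_0^{t_*}\le\log V+A.$$
The bounds above make the parabolic Harnack inequality uniform in time. Hence
$$1/V\le\max_M\rho(t+1)\le C\min_M\rho(t)\qquad(0\le t\le t_*-2).$$
For basic $\psi$, integrating (3) and using the Poincaré inequality gives
$$\int|\psi_{ij}|^2\le2\int(\Delta\psi)^2+C\int|\nabla\psi|^2\le C\int(\Delta\psi)^2\le C\int|\psi_{i\bar j}|^2.$$
Apply this to $\psi=f-u$, and write $u_{ij}=f_{ij}-\psi_{ij}$. The last three displays give $\int_0^{t_*-2}Y\,dt\le C$, with $C$ independent of $t_*$. Thus $Y$ is integrable on $[0,\infty)$. Since $Y'$ is bounded, $Y(t)\to0$. ∎

When $n=1$, the scalar curvature determines $\mathrm{Rm}^T$, so the corollary holds with no curvature assumption.

## References

[Ba] S. Bando, *On the classification of three-dimensional compact Kaehler manifolds of nonnegative bisectional curvature*, J. Differential Geom. 19 (1984).

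[BG] C. Boyer and K. Galicki, *Sasakian Geometry*, Oxford University Press, 2008.

[BL] D. Bakry and M. Ledoux, *Sobolev inequalities and Myers's diameter theorem for an abstract Markov generator*, Duke Math. J. 85 (1996).

[By] A. Banyaga, *A note on Weinstein's conjecture*, Proc. Amer. Math. Soc. 109 (1990).

[C1] T. Collins, *The transverse entropy functional and the Sasaki–Ricci flow*, arXiv:1103.5720.

[C2] T. Collins, *Uniform Sobolev inequality along the Sasaki–Ricci flow*, arXiv:1104.1151.

[Ch] J. Cheeger, *Finiteness theorems for Riemannian manifolds*, Amer. J. Math. 92 (1970).

[H1] R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986).

[H2] R. Hamilton, *A compactness property for solutions of the Ricci flow*, Amer. J. Math. 117 (1995).

[He] W. He, *The Sasaki–Ricci flow and compact Sasakian manifolds of positive transverse holomorphic bisectional curvature*, arXiv:1103.5807.

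[J] W. Jiang, *Bergman kernel along the Kähler Ricci flow and Tian's conjecture*, arXiv:1311.0428.

[JS] W. Jian and J. Song, *Type I estimates for the Kähler–Ricci flow I*, arXiv:2609.39620.

[JST] W. Jian, J. Song and G. Tian, *A new proof of Perelman's scalar curvature and diameter estimates for the Kähler–Ricci flow on Fano manifolds*, arXiv:2310.07943.

[L] M. Ledoux, *Concentration of measure and logarithmic Sobolev inequalities*, Séminaire de Probabilités XXXIII, Lecture Notes in Math. 1709, Springer, 1999.

[Mo] N. Mok, *The uniformization theorem for compact Kähler manifolds of nonnegative holomorphic bisectional curvature*, J. Differential Geom. 27 (1988).

[MW] O. Munteanu and J. Wang, *Analysis of weighted Laplacian and applications to Ricci solitons*, Comm. Anal. Geom. 20 (2012).

[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

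[R] P. Rukimbira, *Topology and closed characteristics of K-contact manifolds*, Bull. Belg. Math. Soc. Simon Stevin 2 (1995).

[ST] N. Šešum and G. Tian, *Bounding scalar curvature and diameter along the Kähler Ricci flow (after Perelman)*, J. Inst. Math. Jussieu 7 (2008), 575–587.

[SWZ] K. Smoczyk, G. Wang and Y. Zhang, *The Sasaki–Ricci flow*, Internat. J. Math. 21 (2010).

[Y] R. Ye, *The logarithmic Sobolev and Sobolev inequalities along the Ricci flow*, Commun. Math. Stat. 3 (2015).

[Z] Q. S. Zhang, *A uniform Sobolev inequality under Ricci flow*, Int. Math. Res. Not. (2007).
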